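\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SSS}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathfrak F}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\hh}{\boldsymbol h}
\newcommand{\sv}{\boldsymbol s}
\newcommand{\rr}{\boldsymbol r}
\newcommand{\kk}{\boldsymbol k}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\yy}{\boldsymbol y}
\newcommand{\ka}{\boldsymbol\kappa}
\newcommand{\eps}{\varepsilon}

\begin{document}

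\title{Extremes of the standardized sub-Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_n$ be the maximum of $\SSS(A)/\sqrt{|A|}$ over all discrete cubes, or all discrete rectangles, $A\subset\{1,\ldots,n\}^d$, where $\SSS(A)$ is the sum over $A$ of i.i.d.\ variables with mean zero and variance one. We find the asymptotic distribution of $M_n$ in every dimension and for every noise for which $M_n$ has order $\sqrt{\log n}$. For $d\geq 2$ we deduce a necessary and sufficient condition for the Gumbel law known in the Gaussian case to hold with unchanged constants, and we compute the normalizations in the main cases in which it fails. For $d=1$ we decide when convergence takes place in a lattice case left open by Kabluchko and Wang.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{sec:main}
Let $\{\xi_z,z\in\Z^d\}$ be independent copies of a random variable $\xi$ with $\E\xi=0$ and $\E\xi^2=1$, and put $\SSS(A)=\sum_{z\in A}\xi_z$. A \emph{rectangle} is a set $A=\Z^d\cap\prod_{i=1}^d(x_i,y_i]$ with integers $x_i<y_i$. It has \emph{shape} $\hh=(y_i-x_i)_{i\leq d}$ and volume $|\hh|=h_1\cdots h_d$, and it is a \emph{cube} if all $h_i$ agree. Throughout, $\F$ is either the family of all cubes or the family of all rectangles. We put $\nu=1$ in the first case and $\nu=d$ in the second. Let $\F_n$ consist of the members of $\F$ contained in $\{1,\ldots,n\}^d$, and let
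$$
M_n=\max_{A\in\F_n}\frac{\SSS(A)}{\sqrt{|A|}}.
$$
For Gaussian $\xi$, Kabluchko~\cite{K} proved that for every $\tau\in\R$,
\begin{equation}\label{eq:gauss}
\lim_{n\to\infty}\P\left[M_n\leq\sqrt{2d\log n}+\frac{(\nu-\frac12)\log(d\log n)+\log\frac{2^{\nu-1}c_\F}{\sqrt\pi}+\tau}{\sqrt{2d\log n}}\right]=e^{-e^{-\tau}},
\end{equation}
with the constant $c_\F$ recalled in~\eqref{eq:cF} below. The case $d=1$ is due to Siegmund and Venkatraman~\cite{SV}. For general $\xi$, the almost sure growth rate of $M_n$ was found in~\cite{Shao} for $d=1$ and in~\cite{KM} for all $d$. Kabluchko and Wang~\cite{KW} obtained limit laws for several classes of non-Gaussian $\xi$ in dimension one. We know of no limit law for non-Gaussian noise in dimension $d\geq2$.

We will treat all dimensions and all noises for which $M_n$ has the same order as in~\eqref{eq:gauss}. Define
$$
\varphi(t)=\log\E e^{t\xi},\qquad \psi(t)=\frac{2\varphi(t)}{t^2},\qquad\psi(0)=1,\qquad m=\sup_{t\geq0}\psi(t)\in[1,\infty].
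$$
We have $m<\infty$ if and only if $\P[\xi>x]\leq e^{-cx^2}$ for some $c>0$ and all large $x$. This holds if and only if $M_n/\sqrt{\log n}$ is tight, as one sees from the single sites in one direction and from Chernoff's bound in the other.

To state the main result, let $B_1,\ldots,B_{2d}$ be independent two-sided standard Brownian motions, and let
$$
Y(\xx)=\sum_{j=1}^{2d}\left(B_j(x_j)-\frac{|x_j|}2\right),\qquad\xx\in\R^{2d}.
$$
For rectangles put $\LL=\Z^{2d}$. For cubes let $\LL$ consist of those $\sv\in\Z^{2d}$ for which $s_i+s_{d+i}$ is the same for all $i\leq d$. Given $\ka\in(0,\infty)^d$, with equal coordinates in the case of cubes, write $\kappa_{d+i}=\kappa_i$ and $\ka\sv=(\kappa_js_j)_{j\leq 2d}$, and define
$$
\Theta(\ka)=\P[Y(\ka\sv)<0\text{ for all }\sv\in\LL\setminus\{0\}].
$$
Let $S_k$ be the sum of $k$ independent copies of $\xi$, and put
$$
P_k(u)=\P[S_k>u\sqrt k],\qquad
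H(t)=\exp\left\{-\sum_{k=1}^\infty\frac1k\,\E\min\left(1,e^{tS_k-k\varphi(t)}\right)\right\}.
$$
Finally, summing over all shapes that occur in $\F$, define
\begin{equation}\label{eq:Lambda}
\Lambda(u)=\sum_{\hh}w_u(\hh)P_{|\hh|}(u),\qquad
w_u(\hh)=\begin{cases}\Theta(u^2/h_1,\ldots,u^2/h_d),&d\geq2,\\ H^2\big(u/(m\sqrt h)\big),&d=1.\end{cases}
\end{equation}

\begin{theorem}\label{theo:main}
Let $d\geq1$ and $m<\infty$. Then
$$
\lim_{n\to\infty}\;\sup_{u\geq1}\left|\P[M_n\leq u]-e^{-n^d\Lambda(u)}\right|=0.
$$
\end{theorem}
\begin{remark}
The theorem allows lattice distributions and arbitrary left tails with finite variance. The supremum of $\psi$ may be attained at several points, or not at all. For $d\geq2$ the weights $w_u$ do not depend on the law of $\xi$, which enters only through the random walk tails $P_k(u)$.
\end{remark}

Our next result determines the exact range of validity of~\eqref{eq:gauss}. No assumption is made beyond $\E\xi=0$ and $\E\xi^2=1$.
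\begin{theorem}\label{theo:univ}
Let $d\geq2$. For cubes as well as for rectangles, \eqref{eq:gauss} holds for all $\tau$ if and only if
\begin{equation}\label{eq:univ}
\varphi(t)\leq\frac{t^2}2\ \text{ for all }t\geq0,\qquad\text{and}\qquad\varphi(t)=\frac{t^2}2+o\big(t^{\frac{2d}{d-1}}\big)\ \text{ as }t\downarrow0.
\end{equation}
Given the first condition, the second is equivalent to
\begin{enumerate}
\item[(a)] $\E\xi^3=0$ and $\E\xi^4=3$, if $d=2$;
\item[(b)] $\E\xi^3=0$, if $d=3$;
\item[(c)] $\P[\xi<-x]=o(x^{-2d/(d-1)})$ as $x\to\infty$, if $d\geq4$.
\end{enumerate}
\end{theorem}
\begin{remark}
Random signs and uniform variables thus obey~\eqref{eq:gauss} for $d\geq3$, but not for $d=2$. The variable taking the values $0,\sqrt3,-\sqrt3$ with probabilities $\frac23,\frac16,\frac16$ obeys~\eqref{eq:gauss} for every $d\geq2$.
\end{remark}

The Gumbel law itself persists much more widely.
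\begin{theorem}\label{theo:gumbel}
Let $d\geq1$ and $\limsup_{t\to\infty}\psi(t)<m<\infty$. Assume that $\xi$ is non-lattice, or that $\psi(t)<m$ for all $t>0$. Then there are $u_n$ with $n^d\Lambda(u_n)\to1$, and for every $\tau\in\R$,
$$
\lim_{n\to\infty}\P\left[M_n\leq u_n+\frac{m\tau}{u_n}\right]=e^{-e^{-\tau}}.
$$
\end{theorem}

Explicit normalizations are given in Section~\ref{sec:rate}. Some of them concern the following situation, which is the logarithmic case of~\cite{KW}.
\begin{enumerate}
\item[(L)] We have $1<m<\infty$ and $\limsup_{t\to\infty}\psi(t)<m$. The value $m$ is attained by $\psi$ at a single point $t_*$, and $\sigma^2:=\varphi''(t_*)<m$.
\end{enumerate}
Under (L) we write $a_*=mt_*$ and $D=2t_*^{-2}(m(m-\sigma^2))^{-1/2}$. For lattice $\xi$ and $d=1$, Kabluchko and Wang proved that $M_n^2-2m\log n$ is tight, and they expected that it does not converge. The answer depends on an arithmetic condition.
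\begin{theorem}\label{theo:lattice}
Let $d=1$, assume \textup{(L)}, and let $\xi$ take values in $b+\delta\Z$ with $\delta>0$ maximal. Put $\omega=(a_*/2-b)/\delta$. If $\omega$ is irrational, then for every $\tau\in\R$,
$$
\lim_{n\to\infty}\P\left[M_n^2\leq2m(\log n+\tau)\right]=\exp\{-DH^2(t_*)e^{-\tau}\}.
$$
If $\omega$ is rational, then the limit exists for no $\tau$.
\end{theorem}

For $m=\infty$ we have no general result. Under a regularity assumption, which covers the Gamma and Poisson laws, the problem reduces to the maximum of independent variables. For $d=1$ and tails of the form $e^{-(c+o(1))x^\alpha}$, $1\leq\alpha<2$, this was shown in~\cite{KW}.
\begin{proposition}\label{prop:heavy}
If $-\log\P[\xi\geq x]$ varies regularly at $+\infty$ with index $\alpha\in(0,2)$, then $\P[M_n=\max_{z\in\{1,\ldots,n\}^d}\xi_z]\to1$.
\end{proposition}

Variants of~\eqref{eq:gauss} for Gaussian noise were obtained in~\cite{SA}. Non-Gaussian fields were studied in~\cite{KMW}, for a penalized statistic from which the sets of volume $O(\log^{12}n)$ are excluded; see also~\cite{KoM} for a weighted statistic with $d=1$. The function $\psi$ and the exponents $p$ and $q$ used below come from~\cite{KW}. The field $Y$ and its use go back to~\cite{Pi,CL,K}. We count clusters by their highest points, in the spirit of~\cite{Ald}, and we use a change of measure at the point of maximum as in~\cite{SY,DY}.

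\section{Asymptotic extreme-value rates}\label{sec:rate}
If $\Lambda(u)\sim Bu^{\alpha}(\log u)^{\alpha'}e^{-u^2/(2m)}$, then Theorem~\ref{theo:main} shows that
$$
\frac{M_n^2}{2m}-d\log n-\frac\alpha2\log(2md\log n)-\alpha'\log\left(\tfrac12\log\log n\right)-\log B
$$
converges weakly to the law $e^{-e^{-\tau}}$. It is therefore enough to list the asymptotics of $\Lambda$. Let $\bar\Phi$ be the standard normal tail. Integrals in $\yy$ are taken over $(0,\infty)^d$ for rectangles, and over $\yy=(y,\ldots,y)$ with respect to $dy$ for cubes. We write $|\yy|=y_1\cdots y_d$ and $1/\yy=(1/y_i)_{i\leq d}$. The constant in~\eqref{eq:gauss} is
\begin{equation}\label{eq:cF}
c_\F=\int\Theta(1/\yy)\,d\yy.
\end{equation}
In the notation of~\cite{K} it equals $(2d)^dJ_d$ for cubes and $(2dG_d)^d$ for rectangles. The constant $E_d$ below is also that of~\cite{K}; see Lemma~\ref{lem:theta}.

\begin{theorem}\label{theo:super}
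Let $d\geq2$, $m=1$, and $t^2/2-\varphi(t)\sim\lambda t^q$ as $t\downarrow0$, for some real $q>2$ and $\lambda>0$. Put $p=q/(q-2)$. If $p>d$, assume also that $\sup_{t\geq\eps}\psi(t)<1$ for every $\eps>0$. Then $\Lambda(u)/\bar\Phi(u)$ has the following asymptotics.
\begin{center}
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|l|l|}
\hline
$p<d$&$c_\F\,u^{2\nu}$\\
$p=d$&$u^{2\nu}\int\Theta(1/\yy)\exp\{-\lambda|\yy|^{-1/(d-1)}\}\,d\yy$\\
$p>d$, cubes&$\dfrac{E_d\,\Gamma(p)}{d\,\lambda^{p-1}}\,u^{2d+2-2p}$\\
$p>d$, rectangles&$\dfrac{\Gamma(p)\,(2p-2d)^{d-1}}{4^d(d-1)!\,\lambda^{p-1}}\,u^{4d-2p}(\log u)^{d-1}$\\[2mm]
\hline
\end{tabular}
\end{center}
\end{theorem}
For random signs we have $q=4$ and $\lambda=1/12$, so the plane is the critical dimension. In the next theorem, $I(a)=\sup_{t\geq0}(ta-\varphi(t))$.
\begin{theorem}\label{theo:log}
Let $d\geq2$, assume \textup{(L)}, and let $\xi$ be non-lattice. Then
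\begin{equation}\label{eq:log}
\Lambda(u)\sim\frac{m}{\sqrt{2\pi}\,\sigma u}\sum_{|\hh|\leq2u^2/a_*^2}e^{-|\hh|I(u/\sqrt{|\hh|})}.
\end{equation}
For rectangles, $\Lambda(u)$ has exact order $(\log u)^{d-1}e^{-u^2/(2m)}$. If moreover $d\in\{2,3\}$, then
$$
\Lambda(u)\sim\frac{D\,(2\log u)^{d-1}}{(d-1)!}\,e^{-u^2/(2m)}.
$$
\end{theorem}
\begin{remark}
For $d\geq4$ the last formula would follow from the expected asymptotics of the $d$-fold divisor function in intervals $[x,x+c\sqrt x]$. As far as we know, these have not been proved. Theorem~\ref{theo:gumbel} and~\eqref{eq:log} do not depend on them.
\end{remark}

Section~\ref{sec:tools} collects facts on the field $Y$ and on large deviations. In Section~\ref{sec:peaks} we apply them to the local maxima of the noise, and in Section~\ref{sec:poisson} we recall a Poisson approximation. Theorem~\ref{theo:main} is proved in Section~\ref{sec:proof_main} and the other results in Section~\ref{sec:proof_limit}.

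We write $C,c$ for positive constants that may vary, and $f\asymp g$ if $cg\leq f\leq Cg$. Asymptotic statements refer to a sequence $u\to\infty$, on which the shapes may depend, and we pass to subsequences freely. In Sections~\ref{sec:tools}--\ref{sec:proof_main} we assume $m<\infty$.

\section{The tangent process and large deviations}\label{sec:tools}
By the Cameron--Martin formula, the field $Y(\xx+\cdot)-Y(\xx)$ has under the measure $e^{Y(\xx)}\P$ the same law as $Y$ has under $\P$. Hence, if $G$ is a finite set or $G=\ka\LL$, then for $\xx\in G$,
\begin{equation}\label{eq:shift}
\E\left[e^{Y(\xx)};\ \xx\text{ maximizes $Y$ on }G\right]=\P[Y<0\text{ on }(G-\xx)\setminus\{0\}].
\end{equation}
We also recall Sparre Andersen's formula~\cite[Ch.~XII.7]{Fe}. For any random walk $W_k$,
\begin{equation}\label{eq:SA}
\P[W_k<0\text{ for all }k\geq1]=\exp\Big\{-\sum_{k\geq1}k^{-1}\P[W_k\geq0]\Big\},
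\end{equation}
and the same is true with $\leq$ and $>$ in place of $<$ and $\geq$.

\begin{lemma}\label{lem:theta}
\textup{(a)} The function $\Theta$ is positive and continuous, and it tends to $1$ as $\min_i\kappa_i\to\infty$. For rectangles,
$$
\Theta(\ka)=\prod_{i=1}^d\theta^2(\kappa_i),\qquad\theta(\kappa)=\exp\Big\{-2\sum_{k\geq1}k^{-1}\bar\Phi\big(\tfrac12\sqrt{k\kappa}\big)\Big\},
$$
and $\theta(\kappa)\sim\kappa/2$ as $\kappa\downarrow0$. For cubes, $\Theta(\kappa,\ldots,\kappa)\sim E_d\kappa^{d+1}$ as $\kappa\downarrow0$, with $E_d\in(0,\infty)$.

\textup{(b)} The function $H$ is positive and continuous on $(0,\infty)$, and $H(t)\sim t^2/2$ as $t\downarrow0$. If $t\to\infty$ and $\psi(t)\to m$, then $H(t)\to1$.
\end{lemma}
\begin{proof}
(a) The product formula follows from~\eqref{eq:SA}. For cubes, $\Theta$ is at least as large as for rectangles. By scaling it is the distribution function, at $\sqrt\kappa/2$, of the supremum of $\sum_jB_j(s_j)/\sum_j|s_j|$ over $\sv\in\LL\setminus\{0\}$. This supremum is attained almost surely, so it has no atoms.

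Now sum~\eqref{eq:shift} over a large box $G$ in $\ka\LL$. We find that $|G|^{-1}\E\max_Ge^Y\to\Theta(\ka)$ as the box grows. Thus $\kappa^{-(d+1)}\Theta$ is the discrete Pickands constant $E_d(\kappa)$ of~\cite[Section~4]{K}, and $\theta(\kappa)/\kappa$ is the function $F(\kappa)$ defined there. These tend to $E_d$ and $1/2$ as $\kappa\downarrow0$; see~\cite{CL} and~\cite[Section~4]{K}.

(b) Put $W_k=tS_k-k\varphi(t)$. Then $\E\min(1,e^{W_k})\leq e^{-k(\varphi(t)/2-\varphi(t/2))}$. Since $\varphi$ is strictly convex and $\varphi(t/2)\leq mt^2/8$, this gives all claims except the one for $t\downarrow0$. For that claim, compare the series defining $H(t)$ with the same series for Gaussian $\xi$, in which case $H(t)=\theta(t^2)$. The terms with $kt^2<\eps$ contribute $O(\sqrt\eps)$ to the difference, because $0\leq1-\E\min(1,e^{W_k})\leq\E|W_k|\leq Ct\sqrt k$. Those with $kt^2>1/\eps$ contribute $O(e^{-c/\eps})$. The remaining ones contribute $o(1)$ by the central limit theorem.
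\end{proof}
It follows that $\Theta(\ka)\asymp\prod_i\min(1,\kappa_i)^2$ for rectangles and $\Theta(\ka)\asymp\min(1,\kappa_1)^{d+1}$ for cubes. Also, $\Theta(\ka')\sim\Theta(\ka)$ whenever $\kappa_i'\sim\kappa_i$ for all $i$.

For $t>0$ let $\P_t$ be the law under which the summands of $S_k$ are i.i.d.\ with distribution $e^{tx-\varphi(t)}\P[\xi\in dx]$. Define $\Psi_{k,t}$ by
$$
\P[tS_k>x]=e^{k\varphi(t)-x}\,\Psi_{k,t}(x).
$$
\begin{lemma}\label{lem:tilt}
Fix $T>0$ and let $0<t\leq T$.
\begin{enumerate}
\item[(a)] For all $k$ and $x$ we have $\Psi_{k,t}(x)\leq C_T/(t\sqrt k)$.
\item[(b)] Let $t\sqrt k\to\infty$ and $x=kt\varphi'(t)+O(1)$. Then eventually $\Psi_{k,t}(x)\geq c_T/(t\sqrt k)$. If also $t\to0$, then $\Psi_{k,t}(x)\sim1/(t\sqrt{2\pi k})$.
\item[(c)] If in \textup{(b)} we have $t\to t_0>0$, then $\Psi_{k,t}(x)\sim\chi/(t\sqrt{2\pi k\varphi''(t)})$. Here $\chi=1$ for non-lattice $\xi$. If $\xi\in b+\delta\Z$ with $\delta$ maximal, then $\chi=\chi_t((x/t-kb)/\delta)$, where $\chi_t(y)=t\delta e^{t\delta\{y\}}/(e^{t\delta}-1)$ and $\{y\}$ is the fractional part of $y$.
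\end{enumerate}
\end{lemma}
\begin{proof}
Part (c) is the Bahadur--Ranga Rao theorem~\cite{BR} in the locally uniform version of Petrov~\cite{Pe}. For the other parts, write
$$
\Psi_{k,t}(x)=\int_0^\infty e^{-y}\,\P_t[0<tS_k-x\leq y]\,dy.
$$
The function $\varphi''$ is continuous and positive on $[0,T]$, and $\varphi''(0)=1$. By dominated convergence, $\eps_t=\E[t|\xi|^3e^{t\xi}]$ is bounded on $(0,T]$ and tends to $0$ with $t$. By the Berry--Esseen theorem, the probability under the integral differs by $O(\eps_t/(t\sqrt k))$ from the one for a normal variable with mean $kt\varphi'(t)-x$ and variance $kt^2\varphi''(t)$. This gives (a) and the asymptotic equality in (b). For the lower bound, integrate only over $y\geq y_0$, with $y_0=y_0(T)$ large.
\end{proof}

\begin{lemma}\label{lem:doob}
Let $A^-\subset A^+$ be rectangles, $N\subset\Z^d$ and $t>0$. With maxima taken over the rectangles $A$ such that $A^-\subset A\subset A^+$, we have
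$$
\E\max_Ae^{t\SSS(A\cap N)}\leq4^{2d}e^{|A^+\cap N|\varphi(t)},\qquad\E\max_A\SSS(A\cap N)^2\leq4^{2d}|A^+\cap N|.
$$
\end{lemma}
\begin{proof}
This is Cairoli's inequality. When one face of $A$ moves outwards, $\SSS(A\cap N)$ is a martingale for the filtration which reveals $A^+$ layer by layer in that direction. This filtration does not depend on the other faces. Apply Doob's $L^2$ inequality to $e^{t\SSS/2}$, or to $|\SSS|$, once for each face.
\end{proof}

Chernoff's bound with $a=u/\sqrt k$ and $t=a/m$ reads
\begin{equation}\label{eq:chernoff}
P_k(u)\leq e^{-kI(a)}\leq\exp\left\{-\frac{u^2}{2m}\left(2-\frac{\psi(a/m)}m\right)\right\}\leq e^{-u^2/(2m)}.
\end{equation}
\begin{lemma}\label{lem:logL}
We have $\log\Lambda(u)\sim-u^2/(2m)$ as $u\to\infty$.
\end{lemma}
\begin{proof}
The upper bound follows from~\eqref{eq:chernoff} and $\sum_{\hh}w_u(\hh)\leq Cu^{2d}$. Let $m'<m$, choose $t$ with $\psi(t)>m'$, and put $a=\varphi'(t)$. Then $I(a)=ta-\varphi(t)<ta-m't^2/2\leq a^2/(2m')$. A cube with volume $k\sim u^2/a^2$ has weight bounded away from zero, and $P_k(u)=e^{-(1+o(1))kI(a)}$ by Cram\'er's theorem. Now let $m'\uparrow m$.
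\end{proof}

\begin{definition}
A sequence of real numbers $V=V(u)$ is \emph{regular} if $a:=u/\sqrt V$ tends to a limit $a_0\in[0,\infty)$ with $\psi(a_0/m)=m$.
\end{definition}
For a regular sequence with $a_0=0$ we have $m=1$. If $a_0>0$, then $t_0=a_0/m$ maximizes $\psi$, so that $\varphi'(t_0)=mt_0=a_0$. In both cases the equation $\varphi'(t)=a$ eventually has a solution $t$, and
\begin{equation}\label{eq:reg}
t\sim a/m,\qquad\varphi(t)\sim ta/2.
\end{equation}
Put $f(v)=v\varphi(t)-tu\sqrt v$, so that $f(V)=-VI(a)$. Since $f'(v)=\varphi(t)-\frac12ta\sqrt{V/v}$,
\begin{equation}\label{eq:f}
|f(v)-f(V)|\leq\left(o(1)+\frac{|v-V|}V\right)ta\,|v-V|,\qquad|v-V|\leq V/2.
\end{equation}
For integers $v=V+O(a^{-2})$ we have $P_v(u)=e^{f(v)}\Psi_{v,t}(tu\sqrt v)$ and $tu\sqrt v=vta+O(1)$. So Lemma~\ref{lem:tilt} and~\eqref{eq:f} give
\begin{equation}\label{eq:slow}
P_v(u)\asymp\frac{e^{f(V)}}u,\qquad\text{and}\qquad P_v(u)\sim\frac{e^{f(V)}}{\sqrt{2\pi}\,u}\ \text{ if }a_0=0.
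\end{equation}
For large $u$, the constants in $\asymp$ depend only on $\xi$ and on an upper bound for $a_0$.

\section{Applications to the standardized noise}\label{sec:peaks}
Put $\T(A)=\SSS(A)-u\sqrt{|A|}$, so that $M_n>u$ if and only if $\T(A)>0$ for some $A\in\F_n$. We say that $A$ \emph{beats} $A'$ if $\T(A)>\T(A')$, with ties decided by the lexicographic order of the endpoint vectors. Let $\eta>0$ be small, depending only on $d$. Two distinct rectangles are \emph{neighbors} if
$$
|A\cap A'|\geq(1-\eta)\sqrt{|A||A'|}.
$$
\begin{definition}
A set $A\in\F$ is a \emph{peak} if $\T(A)>0$ and $A$ beats all its neighbors in $\F$. The probability of this event depends only on the shape $\hh$ of $A$, and we denote it by $\pi_u(\hh)$.
\end{definition}
The aim of this section is to compare $\pi_u(\hh)$ with $w_u(\hh)P_{|\hh|}(u)$. Let $A=\Z^d\cap\prod_i(x_i,y_i]$ have shape $\hh$. We write
$$
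V=|\hh|,\qquad a=u/\sqrt V,\qquad\kappa_i=\kappa_{d+i}=u^2/h_i,\qquad\ell_j=\lceil1/\kappa_j\rceil,
$$
and for $\sv\in\Z^{2d}$,
$$
A_{\sv}=\Z^d\cap\prod_{i=1}^d(x_i-s_i,\,y_i+s_{d+i}],\qquad\|\sv\|=\sum_{j=1}^{2d}\kappa_j|s_j|.
$$
The members of $\F$ near $A$ are the sets $A_{\sv}$ with $\sv\in\LL$. The ratio $|A\cap A'|/\sqrt{|A||A'|}$ is a product over the coordinates of factors not exceeding $1$. Hence the neighbors of $A$, and their neighbors, satisfy $\|\sv\|\leq C_d\eta u^2$. In particular, they lie in the concentric box $3A$ with tripled sides. Conversely, the sets with $\|\sv\|=O(1)$ are eventually neighbors of each other. For $\|\sv\|\leq C_d\eta u^2$ we have, with constants depending only on $d$,
\begin{equation}\label{eq:geom}
|A\triangle A_{\sv}|=(1+O(\eta))\frac{\|\sv\|}{a^2},\qquad u\big(\sqrt{|A_{\sv}|}-\sqrt V\big)=(1+O(\eta))\frac a2(|A_{\sv}|-V).
\end{equation}

We begin with small sets. Here no sharp asymptotics for $P_V(u)$ are available, and we use exchangeability instead.
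\begin{proposition}\label{prop:small}
If $a\to\infty$ and $P_V(u)=e^{-(1+o(1))u^2/(2m)}$, then $\pi_u(\hh)\sim P_V(u)$.
\end{proposition}
\begin{proof}
Fix a small $\eps>0$. By~\eqref{eq:chernoff} with $k=1$, we have $\E e^{\mu(\xi^+)^2}<\infty$ for all $\mu<1/(2m)$. Since $V=o(u^2)$, Markov's inequality gives
$$
\P\Big[\sum_{z\in A}(\xi_z^+)^2>(1+\eps^4)u^2\Big]\leq e^{-(1+\eps^4+o(1))u^2/(2m)}=o(P_V(u)).
$$
Suppose that this event fails and that $\T(A)>0$, that is, $\SSS(A)>aV$. Expanding the square gives $\sum_A(\xi_z^+-a)^2\leq\eps^4a^2V$. Hence $\sum_A|\xi_z^+-a|\leq\eps^2aV$ and $\sum_A\xi_z^-\leq\sum_A\xi_z^+-aV\leq\eps^2aV$. Consequently, the event
$$
E=\Big\{\T(A)>0,\ \sum_{z\in A}|\xi_z-a|\leq2\eps^2aV\Big\}
$$
has probability $(1+o(1))P_V(u)$. Put $\zeta_z=|\xi_z-a|/a$ for $z\in A$ and $\zeta_z=|\xi_z|/a$ for $z\notin A$. Given $E$, the variables in $A$ are exchangeable and the others keep their law. Thus $\E[\zeta_z\mid E]\leq2\eps^2$ for all $z$, once $u$ is large.

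Call a \emph{slab} the union of the first few layers parallel to a face of $A$, counted from that face. The layers are either layers of $A$, counted inwards, or layers of $3A$, counted outwards. In each of these $4d$ directions, the averages of $\zeta$ over the slabs form a reverse martingale given $E$. By Doob's inequality, all slab averages are at most $\eps$ with conditional probability at least $1-8d\eps$.

Assume that this is so, and let $A_{\sv}$ be a neighbor of $A$. The set $A\triangle A_{\sv}$ is covered by slabs of total volume at most $C|A\triangle A_{\sv}|$. Therefore
$$
\SSS(A_{\sv})-\SSS(A)\leq-a|A\setminus A_{\sv}|+C\eps a|A\triangle A_{\sv}|.
$$
By~\eqref{eq:geom}, $\T(A_{\sv})-\T(A)\leq-(\frac12-C\eps-C\eta)\,a|A\triangle A_{\sv}|<0$. So $A$ is a peak. Let $\eps\downarrow0$.
\end{proof}

For regular volumes, clusters of exceedances have bounded size in the norm $\|\cdot\|$.
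\begin{lemma}\label{lem:pair}
Let $V$ be regular. For every $K>0$ and all large $u$,
\begin{multline*}
\P\big[\T(A_{\sv})>0\text{ and }\T(A_{\sv'})>0\text{ for some }\sv,\sv'\\ \text{with }\|\sv\|\leq2d,\ K<\|\sv'\|\leq C_d\eta u^2\big]\leq Ce^{-cK}P_V(u),
\end{multline*}
where $C$ and $c$ do not depend on $K$.
\end{lemma}
\begin{proof}
Let $\BB(\rr)=\{\sv\in\Z^{2d}:\|\sv-\rr\|\leq2d\}$. Rounding each $s_j'$ towards zero to a multiple of $\ell_j$ produces a point $\rr$ with $\sv'\in\BB(\rr)$ and $K-2d<\|\rr\|\leq C_d\eta u^2$. Since $\kappa_j\ell_j\geq1$, it suffices to prove that
\begin{equation}\label{eq:pair}
\P\Big[\max_{\BB(0)}\T(A_{\sv})>0,\ \max_{\BB(\rr)}\T(A_{\sv})>0\Big]\leq Ce^{-c\|\rr\|}P_V(u)
\end{equation}
and to sum over $\rr$.

Let $N$ be the set of sites that belong to some but not all $A_{\sv}$ with $\sv\in\BB(0)$, or to some but not all $A_{\sv}$ with $\sv\in\BB(\rr)$. Then $|N|\leq C/a^2$, and $tu\sqrt{|A_{\sv}|}$ varies by $O(1)$ on each of the two blocks. Put
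$$
N_1=(A\triangle A_{\rr})\setminus N,\qquad N_2=(A\cap A_{\rr})\setminus N,
$$
$$
Z=\frac t2\Big(\max_{\BB(0)}\SSS(A_{\sv}\cap N)+\max_{\BB(\rr)}\SSS(A_{\sv}\cap N)\Big).
$$
Averaging the two inequalities in~\eqref{eq:pair}, we obtain
$$
t\SSS(N_2)+\frac t2\SSS(N_1)+Z>\frac{tu}2\big(\sqrt V+\sqrt{|A_{\rr}|}\big)-C.
$$
The three terms on the left are independent, and $|N_2|\geq V/2$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:doob}, $\E e^Z\leq C$. Condition on the last two terms and apply Lemma~\ref{lem:tilt}(a). Since $\varphi\geq0$, the probability in~\eqref{eq:pair} is at most
\begin{multline*}
\frac Cu\exp\Big\{|A\cap A_{\rr}|\varphi(t)+|A\triangle A_{\rr}|\varphi(t/2)-\frac{tu}2\big(\sqrt V+\sqrt{|A_{\rr}|}\big)\Big\}\\
=\frac Cu\exp\Big\{\frac{f(V)+f(|A_{\rr}|)}2-|A\triangle A_{\rr}|\Big(\frac{\varphi(t)}2-\varphi(t/2)\Big)\Big\}.
\end{multline*}
By~\eqref{eq:reg} and $\varphi(t/2)\leq mt^2/8$, we have $\varphi(t)/2-\varphi(t/2)\geq(\frac18-o(1))ta$. By~\eqref{eq:f} and~\eqref{eq:geom}, the exponent is thus at most
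$$
f(V)-\big(\tfrac18-C\eta-o(1)\big)\,ta\,|A\triangle A_{\rr}|\leq f(V)-c\|\rr\|.
$$
Now~\eqref{eq:pair} follows from~\eqref{eq:slow}.
\end{proof}

\begin{proposition}\label{prop:middle}
Let $V$ be regular with $a_0>0$.
\begin{enumerate}
\item[(a)] If $\max_ih_i=o(u^2)$, then $\pi_u(\hh)\sim P_V(u)$.
\item[(b)] If $d=1$, and if $|V-u^2/a_0^2|\to\infty$ or $\xi$ is Gaussian, then $\pi_u(\hh)\sim H^2(t_0)P_V(u)$, where $t_0=a_0/m$.
\end{enumerate}
\end{proposition}
\begin{proof}
In (a), $\|\sv\|\to\infty$ uniformly in $\sv\neq0$, so Lemma~\ref{lem:pair} applies with every $K$.

In (b), fix $j\in\N$. By Lemma~\ref{lem:pair}, we may compare $A$ only with the sets $A_{\sv}$ with $|s_1|,|s_2|\leq j$, at the cost of an error $Ce^{-cj}P_V(u)$. Condition on $\T(A)>0$, and consider the $j$ outermost variables at both ends of $A$. Their conditional density with respect to their original law, at a point with sum $y$, is
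$$
e^{ty-2j\varphi(t)}\,\frac{\Psi_{V-2j,t}(tu\sqrt V-ty)}{\Psi_{V,t}(tu\sqrt V)}.
$$
The ratio tends to $1$ by Lemma~\ref{lem:tilt}(c); in the lattice case the two arguments of $\chi_t$ agree modulo $1$. By Scheff\'e's lemma, the law of these variables converges in total variation to their law under $\P_{t_0}$. The variables outside $A$ keep their law.

We have $\T(A_{\sv})-\T(A)=U_1(s_1)+U_2(s_2)+e(s_1+s_2)$. Here $U_i$ is the sum of $\xi_z-a_0/2$ over the sites added at the $i$-th end, or minus this sum over the sites removed, and
$$
e(i)=i\left(\frac{a_0}2-\frac u{\sqrt{V+i}+\sqrt V}\right)\to0.
$$
Thus $e$ matters only when $U_1+U_2=0$, which is a null event for Gaussian $\xi$. In the other case, $e(i)$ eventually has the sign of $i(V-u^2/a_0^2)$. Along a subsequence, ties are therefore decided by a fixed translation invariant total order on $\Z^2$. For such an order, $A$ beats all $A_{(s_1,s_2)}$ if and only if it beats all $A_{(s_1,0)}$ and all $A_{(0,s_2)}$.

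Put $W_k=t_0(S_k-ka_0/2)=t_0S_k-k\varphi(t_0)$ and let $j\to\infty$. Each end contributes one of the two factors
$$
\P[W_k<0\ \forall k\geq1]\;\P_{t_0}[W_k\geq0\ \forall k\geq1],\qquad\P[W_k\leq0\ \forall k\geq1]\;\P_{t_0}[W_k>0\ \forall k\geq1].
$$
Both equal $H(t_0)$, by~\eqref{eq:SA} and because $\P_{t_0}$ has density $e^{W_k}$ on the first $k$ steps.
\end{proof}

For large sets $\pi_u(\hh)/P_V(u)$ may tend to zero, and we average over a cell of shapes.
\begin{proposition}\label{prop:large}
Let $V$ be regular with $a_0=0$. Let $\mathcal H$ be the set of shapes $\hh'$ of $\F$ with $h_i\leq h_i'<h_i+\ell_i$ for all $i$. Then
$$
\sum_{\hh'\in\mathcal H}\pi_u(\hh')\sim\sum_{\hh'\in\mathcal H}w_u(\hh')P_{|\hh'|}(u).
$$
\end{proposition}
\begin{proof}
Let $\CC=\{\sv\in\LL:0\leq s_i<\ell_i,\ 0\leq s_i+s_{d+i}<\ell_i\text{ for }i\leq d\}$. Then $\|\sv\|\leq2d$ on $\CC$ and $|\CC|=\ell_1\cdots\ell_d|\mathcal H|$. By Lemma~\ref{lem:theta}, $|\CC|\Theta(\ka)\asymp1$. At most one of the sets $A_{\sv}$, $\sv\in\CC$, is a peak, so the probability $Q$ that there is one equals $\ell_1\cdots\ell_d\sum_{\mathcal H}\pi_u(\hh')$. By Lemma~\ref{lem:theta} and~\eqref{eq:slow}, we have $w_u(\hh')P_{|\hh'|}(u)\sim\Theta(\ka)P_V(u)$ on $\mathcal H$, also for $d=1$. It remains to show that
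\begin{equation}\label{eq:Q}
Q/P_V(u)-|\CC|\Theta(\ka)\to0.
\end{equation}

\emph{Step 1: localization.} Fix $K>2d+1$. Put $k_j=\lfloor K/\kappa_j\rfloor$, $A^\pm=A_{\pm\kk}$ and $F=\{\sv\in\LL:|s_j|\leq k_j\text{ for all }j\}$. Let $\sv^*\in F$ be the index of the set that beats all other $A_{\sv}$, $\sv\in F$. It depends only on the variables in $A^+\setminus A^-$. Put $Q_K=\P[\sv^*\in\CC,\ \T(A_{\sv^*})>0]$. By Lemma~\ref{lem:pair},
\begin{equation}\label{eq:QK}
0\leq Q_K-Q\leq Ce^{-cK}P_V(u).
\end{equation}

\emph{Step 2: integrating out $A^-$.} For $\sv\in F$ put
$$
Z(\sv)=t\SSS(A_{\sv}\setminus A^-)-|A_{\sv}\setminus A^-|\varphi(t)+f(|A_{\sv}|)-f(V).
$$
Then $t\T(A_{\sv})=t\SSS(A^-)+Z(\sv)-|A^-|\varphi(t)+f(V)$. In particular, $Z^*:=Z(\sv^*)=\max_FZ$. Conditioning on the variables outside $A^-$, we get
$$
Q_K=e^{f(V)}\,\E\big[e^{Z^*}\Psi_{|A^-|,t}(x);\ \sv^*\in\CC\big],\qquad x=|A^-|\varphi(t)-f(V)-Z^*.
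$$
We have $|A^+\setminus A^-|=O(t^{-2})$. So $f(|A_{\sv}|)-f(V)\to0$ uniformly on $F$ by~\eqref{eq:f}, the variables $Z^*$ are tight, and $\E e^{2Z^*}=O(1)$ by Lemma~\ref{lem:doob}. Moreover,
$$
x-|A^-|ta=(V-|A^-|)(ta-\varphi(t))-Z^*=O(1)-Z^*.
$$
Lemma~\ref{lem:tilt}(a),(b) and~\eqref{eq:slow} now give
\begin{equation}\label{eq:QK2}
Q_K/P_V(u)=\E\big[e^{Z^*};\ \sv^*\in\CC\big]+o(1).
\end{equation}

\emph{Step 3: invariance principle.} The number of sites of $A^+$ with at least two coordinates outside the range of $A^-$ is $O(V/u^4)=o(t^{-2})$. By Lemma~\ref{lem:doob}, their contribution to $Z$ tends to zero in probability, uniformly on $F$. The other sites of $A^+\setminus A^-$ form $2d$ disjoint boxes, one for each face. The set $A_{\sv}$ contains the first $s_j+k_j$ layers of the $j$-th box, and each layer has $(1+o(1))\kappa_j/t^2$ sites. By Donsker's theorem and the Skorokhod representation, we may assume that
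$$
\max_{\sv\in F}\big|Z(\sv)-Y(\ka(\sv+\kk))\big|\to0\quad\text{in probability}.
$$
Along a subsequence, the sets $G=\ka(F+\kk)\subset[0,2K]^{2d}$ converge in the Hausdorff metric to a compact set. On this compact set $Y$ has almost surely a unique maximizer. Indeed, this holds for every continuous Gaussian process whose increments have positive variance~\cite[Lemma~2.6]{KP}. Hence, if $\sv^{**}\in F$ maximizes $Y(\ka(\sv+\kk))$, then $\|\sv^*-\sv^{**}\|\to0$ in probability.

Fix $\eps\in(0,1)$. Let $\CC^+$ consist of the points of $\LL$ within $\|\cdot\|$-distance $\eps$ of $\CC$. Let $\CC^-$ consist of the points of $\CC$ at distance more than $\eps$ from $\LL\setminus\CC$. A displacement of norm at most $\eps$ changes $s_i$ and $s_i+s_{d+i}$ by integers of size at most $\eps\ell_i$. Hence $|\CC^+\setminus\CC^-|\leq C\eps|\CC|$. By uniform integrability,
\begin{multline}\label{eq:sandwich}
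\E\big[e^{\max_GY};\ \sv^{**}\in\CC^-\big]-o(1)\leq\E\big[e^{Z^*};\ \sv^*\in\CC\big]\\ \leq\E\big[e^{\max_GY};\ \sv^{**}\in\CC^+\big]+o(1).
\end{multline}

\emph{Step 4: the constant.} By~\eqref{eq:shift}, the two outer expectations do not change when $\kk$ is replaced by $0$ in the definitions of $G$ and $\sv^{**}$. If in addition $F$ is replaced by $\LL$, they become $|\CC^\pm|\Theta(\ka)$, again by~\eqref{eq:shift}. The second replacement matters only if the maximum of $Y$ on $\ka\LL$ is attained outside $\ka F$. It therefore changes the expectations by at most
$$
\rho(K)=\E\Big[\exp\Big(\max_{\|\xx\|_1\leq2d+1}Y(\xx)\Big);\ \sup_{\|\xx\|_\infty>K}Y(\xx)\geq0\Big],
$$
and $\rho(K)\to0$ as $K\to\infty$. By~\eqref{eq:QK}--\eqref{eq:sandwich}, the left-hand side of~\eqref{eq:Q} is bounded in absolute value by $C\eps+\rho(K)+Ce^{-cK}+o(1)$. Let $\eps\downarrow0$ and $K\to\infty$.
\end{proof}

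\section{A Poisson approximation for dependent events}\label{sec:poisson}
We will use the following case of~\cite[Theorem~1]{AGG}.
\begin{theorem}\label{theo:poisson}
Let $\{E_i\}$ be a finite family of events and put $\mu=\sum_i\P[E_i]$. Suppose that for each $i$ there is an index set $\mathcal N_i\ni i$ such that $E_i$ is independent of $\{E_j,j\notin\mathcal N_i\}$. Then
$$
\Big|\P\Big[\bigcap_iE_i^c\Big]-e^{-\mu}\Big|\leq\sum_i\sum_{j\in\mathcal N_i}\P[E_i]\P[E_j]+\sum_i\sum_{j\in\mathcal N_i\setminus\{i\}}\P[E_i\cap E_j].
$$
\end{theorem}

\section{Proof of the approximation theorem}\label{sec:proof_main}
\subsection{The intensity of peaks}
By Lemma~\ref{lem:logL} we can choose $L=L(u)$ such that
$$
\log L=o(u^2),\qquad\frac{\log L}{\log u}\to\infty,\qquad\Lambda(u)\geq L^{-1/4}e^{-u^2/(2m)}.
$$
Call a shape \emph{relevant} if $|\hh|\leq L$ and $P_{|\hh|}(u)\geq L^{-d-1}e^{-u^2/(2m)}$. By~\eqref{eq:chernoff}, every sequence of relevant shapes satisfies
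\begin{equation}\label{eq:relevant}
P_V(u)=e^{-(1+o(1))u^2/(2m)},\qquad\psi(a/m)\to m.
\end{equation}
So it has a subsequence along which either $a\to\infty$ or $V$ is regular.

\begin{lemma}\label{lem:irrelevant}
The irrelevant shapes contribute $o(\Lambda(u))$ to~\eqref{eq:Lambda}. The probability that $\T(A)>0$ for some $A\in\F_n$ of irrelevant shape is $o(n^d\Lambda(u))$, uniformly in $n$.
\end{lemma}
\begin{proof}
There are at most $L^d$ shapes with $|\hh|\leq L$. For the irrelevant ones among them,
\begin{equation}\label{eq:irr}
\sum P_{|\hh|}(u)\leq L^{-1}e^{-u^2/(2m)}=o(\Lambda(u)),
\end{equation}
which gives both claims for these shapes. By Lemma~\ref{lem:theta}, $\sum_{|\hh|>L}w_u(\hh)\leq Cu^{4d}L^{-1/2}$. With~\eqref{eq:chernoff}, this proves the first claim.

Next, consider the integer intervals in $(0,n]$ with length in $[2^j,2^{j+1})$. Divide $\Z$ into runs of $\lceil2^j/u^2\rceil$ consecutive integers, and group the intervals according to the runs containing their endpoints. There are at most $Cnu^42^{-j}$ groups. A product of $d$ such groups consists of rectangles lying between some $A^-\subset A^+$ with $|A^+|\leq(1+C/u^2)|A^-|$. Apply Lemma~\ref{lem:doob} with $t=u/(m\sqrt{|A^-|})$. It shows that $\T$ is positive somewhere on this product with probability at most $Ce^{-u^2/(2m)}$. The sum over all $j_1,\ldots,j_d$ with $2^{j_1+\dots+j_d+d}>L$ is at most $Cn^du^{4d}L^{-1/2}e^{-u^2/(2m)}=o(n^d\Lambda(u))$.
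\end{proof}

Some shapes are not covered by Section~\ref{sec:peaks}. For $d\geq2$ put
$$
\EE_K=\{\hh:|\hh|\leq Ku^2,\ \max_ih_i\geq u^2/K\}.
$$
For $d=1$ let $\EE_K$ consist of those $h$ with $|h-u^2/a_0^2|\leq K$ for some $a_0\in[1/K,K]$ such that $\psi(a_0/m)=m$. If $\xi$ is not Gaussian, there are only finitely many such $a_0$, since $\psi$ is analytic and not constant on $(0,\infty)$. If $d=1$ and $\xi$ is Gaussian, we put $\EE_K=\emptyset$ instead.

\begin{lemma}\label{lem:exceptional}
For every fixed $K$ we have $\sum_{\hh\in\EE_K}P_{|\hh|}(u)=o(\Lambda(u))$.
\end{lemma}
\begin{proof}
By~\eqref{eq:irr}, we need only consider the relevant shapes in $\EE_K$. Let $\mathcal V$ be the set of their volumes, and fix $J\in\N$. By~\eqref{eq:relevant} and~\eqref{eq:slow}, for large $u$ we have $P_{V+j}(u)\geq c_KP_V(u)$ for all $V\in\mathcal V$ and $0\leq j\leq J$. The constant $c_K$ does not depend on $J$. All shapes used below have weights bounded below by a constant depending only on $K$.

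If $d=1$, then $\Lambda(u)\geq c_KJP_V(u)$ for each of the boundedly many $V\in\mathcal V$. Let $J\to\infty$.

If $d\geq2$, then for cubes $\EE_K$ is eventually empty. For rectangles, at most $C_K$ shapes in $\EE_K$ have a given volume, because all sides but the longest are bounded by $K^2$. Given $V\in\mathcal V$ and $j\leq J$, consider the shape $(j,\lceil V/j\rceil,1,\ldots,1)$. Its volume lies in $[V,V+j)$, and it arises from at most $j$ values of $V$. Therefore
$$
\Lambda(u)\geq c_K\Big(\sum_{j\leq J}\frac1j\Big)\sum_{V\in\mathcal V}P_V(u).
$$
Again let $J\to\infty$.
\end{proof}

Starting from $h=1$, partition $\N$ into consecutive intervals $[h,h+\lceil h/u^2\rceil)$. The products of these intervals partition the shapes into \emph{cells}, which are sets $\mathcal H$ as in Proposition~\ref{prop:large}. Let $\mathcal R$ be the union of the cells containing a relevant shape. For large $u$, all shapes in $\mathcal R$ have volume at most $2L$.

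\begin{lemma}\label{lem:intensity}
We have $\sum_{\hh\in\mathcal R}\pi_u(\hh)\sim\Lambda(u)$.
\end{lemma}
\begin{proof}
The cells that meet $\EE_K$ lie in $\EE_{K'}$, for some $K'$ depending only on $K$. By Lemma~\ref{lem:exceptional}, there is a slowly growing $K(u)\to\infty$ such that the cells meeting $\EE_{K(u)}$ contribute $o(\Lambda(u))$ to $\sum P_{|\hh|}(u)$. They are then negligible in $\sum\pi_u$ and in $\Lambda$. By Lemma~\ref{lem:irrelevant}, it suffices to show that along any sequence of the other cells $\mathcal H\subset\mathcal R$,
$$
\sum_{\mathcal H}\pi_u(\hh)\sim\sum_{\mathcal H}w_u(\hh)P_{|\hh|}(u).
$$
Choose a relevant shape in $\mathcal H$. We may assume that $a\to a_0\in[0,\infty]$.

If $a_0=\infty$, the cell is a single shape, and $w_u(\hh)\to1$ by Lemma~\ref{lem:theta} and~\eqref{eq:relevant}. Apply Proposition~\ref{prop:small}. If $a_0<\infty$, all volumes in the cell are regular. For $a_0=0$ apply Proposition~\ref{prop:large}. For $0<a_0<\infty$ and $d\geq2$, we have $\max_ih_i<u^2/K(u)$. So the cell is a single shape, $w_u(\hh)\to1$, and Proposition~\ref{prop:middle}(a) applies. For $0<a_0<\infty$ and $d=1$, Proposition~\ref{prop:middle}(b) applies to each shape in the cell.
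\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
Suppose first that $u\to\infty$ and $n^d\Lambda(u)\to\mu\in(0,\infty)$. Then $n^d=e^{(1+o(1))u^2/(2m)}$ and $L=n^{o(1)}$. For $A\in\F_n$ with shape in $\mathcal R$, let $E_A$ be the event that $A$ is a peak. By Lemma~\ref{lem:intensity}, $\sum_A\P[E_A]\to\mu$.

The event $E_A$ depends only on the variables in $3A$. So we may take the sets $\mathcal N_A$ in Theorem~\ref{theo:poisson} to have at most $(CL)^{2d}$ elements. Two neighbors cannot both be peaks. If $A\neq A'$ are not neighbors, then $\SSS(A)/\sqrt{|A|}+\SSS(A')/\sqrt{|A'|}$ is a linear combination of the $\xi_z$ with nonnegative coefficients, whose squares sum to at most $2(2-\eta)$. Since $\varphi(t)\leq mt^2/2$ for $t\geq0$, Chernoff's bound gives
$$
\P[E_A\cap E_{A'}]\leq\exp\Big\{-\frac{u^2}{m(2-\eta)}\Big\}.
$$
By~\eqref{eq:chernoff}, the same bound holds for $\P[E_A]\P[E_{A'}]$. The error in Theorem~\ref{theo:poisson} is thus at most $n^{d+o(1)}e^{-u^2/(m(2-\eta))}\to0$. Hence $\P[\bigcap_AE_A^c]\to e^{-\mu}$.

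If some $E_A$ occurs, then $M_n>u$. Conversely, let $M_n>u$, and let $A$ beat all other members of $\F_n$. Then $\T(A)>0$, and $E_A$ occurs unless $A$ has an irrelevant shape, or has a relevant shape and $3A\not\subset\{1,\ldots,n\}^d$. The first possibility has probability $o(1)$ by Lemma~\ref{lem:irrelevant}. The second has probability at most $Cn^{d-1}L^{d+1}e^{-u^2/(2m)}\to0$. We have shown that
\begin{equation}\label{eq:core}
u\to\infty,\quad n^d\Lambda(u)\to\mu\in(0,\infty)\qquad\text{imply}\qquad\P[M_n\leq u]\to e^{-\mu}.
\end{equation}

Now let $u=u_n\geq1$ be arbitrary. If $u_n$ is bounded, then $\P[M_n\leq u_n]\to0$ and $\Lambda(u_n)$ is bounded away from zero. Both facts follow by considering cubes of one fixed large volume. If $u_n\to\infty$, we may assume that $n^d\Lambda(u_n)\to\mu\in[0,\infty]$. For $\mu\in\{0,\infty\}$, apply~\eqref{eq:core} to $n'=\lceil(\mu'/\Lambda(u_n))^{1/d}\rceil$ with a fixed $\mu'\in(0,\infty)$. Since $M_n$ is monotone in $n$, letting $\mu'\to\mu$ completes the proof.

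\section{Proofs of the limit theorems}\label{sec:proof_limit}
\subsection{Proof of Theorem~\ref{theo:univ}}
If~\eqref{eq:gauss} holds, then $\P[\xi>\sqrt{2d\log n}+1]=O(n^{-d})$, so $m<\infty$. Theorem~\ref{theo:main} and Lemma~\ref{lem:logL} then force $m=1$. We may therefore assume $m=1$, which is the first condition in~\eqref{eq:univ}.

Put $g(t)=t^2/2-\varphi(t)\geq0$ and $\Delta(a)=I(a)-a^2/2$. For small $a$ let $t\sim a$ solve $\varphi'(t)=a$. From $a^2-\varphi(a)\leq I(a)=ta-\varphi(t)$ we get
\begin{equation}\label{eq:Delta}
g(a)\leq\Delta(a)\leq g(t).
\end{equation}
\begin{lemma}\label{lem:integral}
If $m=1$ and $d\geq2$, then
$$
\frac{\Lambda(u)}{u^{2\nu}\bar\Phi(u)}=\int\Theta(1/\yy)\exp\big\{-u^{2d}|\yy|\,\Delta\big(u^{1-d}|\yy|^{-1/2}\big)\big\}\,d\yy+o(1).
$$
\end{lemma}
\begin{proof}
Fix $\eps>0$. By~\eqref{eq:chernoff}, each shape with $|\hh|<\eps u^2$ contributes at most $Cu\bar\Phi(u)$ to $\Lambda(u)$. For cubes there are at most $(\eps u^2)^{1/d}$ such shapes, and for rectangles at most $Cu^2(\log u)^{d-1}$. As $d\geq2$, their total contribution is at most $(C\eps^{1/d}+o(1))u^{2\nu}\bar\Phi(u)$.

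For $|\hh|\geq\eps u^2$, Lemma~\ref{lem:tilt}(a) with $t=a$ gives
\begin{equation}\label{eq:dom}
P_V(u)\leq C_\eps\bar\Phi(u)e^{-Vg(a)}\leq C_\eps\bar\Phi(u).
\end{equation}
Write the sum over these shapes as an integral, with $h_i=\lceil u^2y_i\rceil$. For fixed $\yy$, the sequence $V=u^{2d}|\yy|$ is regular with $a_0=0$, and $|\hh|=V+O(a^{-2})$. So~\eqref{eq:slow} gives $P_{|\hh|}(u)\sim\bar\Phi(u)e^{-V\Delta(a)}$. Also $w_u(\hh)\to\Theta(1/\yy)$ and $w_u(\hh)\leq C\Theta(1/\yy)$, and the last function is integrable by Lemma~\ref{lem:theta}. Apply dominated convergence and let $\eps\downarrow0$.
\end{proof}
The levels $u$ in~\eqref{eq:gauss} satisfy $n^dc_\F u^{2\nu}\bar\Phi(u)\to e^{-\tau}$. So~\eqref{eq:gauss} holds if and only if the integral in Lemma~\ref{lem:integral} tends to $c_\F$ along these levels. Put $\gamma=2d/(d-1)$ and $\eps_n=u^{1-d}$, so that $u^{2d}=\eps_n^{-\gamma}$. If $g(t)=o(t^\gamma)$, the integral does tend to $c_\F$, by~\eqref{eq:Delta}.

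Conversely, suppose that it tends to $c_\F$, say for $\tau=0$. Then $\eps_n^{-\gamma}\Delta(\eps_nz)\to0$ in Lebesgue measure on compact subsets of $(0,\infty)$. By~\eqref{eq:Delta}, the same holds with $\Delta$ replaced by
$$
G(t)=e^{t^2/2}-\E e^{t\xi},
$$
since $0\leq G(t)\sim g(t)$ as $t\downarrow0$. Choose points $z_j\in[2j+1,2j+2]$, $1\leq j\leq6$, depending on $n$, with $G(\eps_nz_j)=o(\eps_n^\gamma)$. As $\E[\xi^6e^{t\xi}]\geq0$, we have $G^{(6)}\leq C$ on $(0,1]$. For $z\in[1,2]$ the product $\prod_j(z-z_j)$ is positive. Lagrange interpolation with remainder therefore gives
$$
0\leq G(\eps_nz)\leq o(\eps_n^\gamma)+C\eps_n^6=o(\eps_n^\gamma),
$$
uniformly in $z\in[1,2]$. Since $\eps_{n+1}/\eps_n\to1$, this proves $g(t)=o(t^\gamma)$.

It remains to translate this condition. Put $r(t)=\E[e^{t\xi}-1-t\xi-t^2\xi^2/2]$, so that $G(t)=t^4/8-r(t)+O(t^6)$. By Taylor's formula and monotone convergence, $r(t)/t^3\to\E\xi^3/6\in[-\infty,\infty)$. If $\E\xi^3=0$, then likewise $r(t)/t^4\to\E\xi^4/24\in(0,\infty]$. This settles $d=3$, where $\gamma=3$, and $d=2$, where $\gamma=4$. For $d\geq4$ we have $2<\gamma<3$. The event $\{\xi\geq0\}$ contributes $O(t^3)$ to $r(t)$. The contribution of $\{\xi<0\}$ is negative and has exact order $\E\min((t\xi^-)^2,(t\xi^-)^3)$. This expectation is at least $\P[\xi<-1/t]$. Integration by parts shows that it is $o(t^\gamma)$ if $\P[\xi<-x]=o(x^{-\gamma})$.

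\subsection{Proof of Theorem~\ref{theo:gumbel}}
By~\eqref{eq:relevant} and the assumptions, every sequence of relevant shapes has a regular subsequence, and $a_0=0$ if $\xi$ is lattice. For bounded $x$ and $u'=u+x/u$, Lemma~\ref{lem:tilt}(b),(c) and~\eqref{eq:reg} give
$$
P_V(u')=e^{f(V)-xt/a}\,\Psi_{V,t}(Vta+xt/a)\sim e^{-x/m}P_V(u).
$$
Also $w_{u'}(\hh)\sim w_u(\hh)$ by Lemma~\ref{lem:theta}. By Lemma~\ref{lem:irrelevant}, $\Lambda(u')\geq(e^{-x/m}-o(1))\Lambda(u)$. Interchanging $u$ and $u'$, we obtain
$$
\Lambda(u+x/u)/\Lambda(u)\to e^{-x/m},
$$
locally uniformly in $x$. Hence $u_n=\sup\{u\geq1:n^d\Lambda(u)\geq1\}$ satisfies $n^d\Lambda(u_n)\to1$, and the claim follows from Theorem~\ref{theo:main}.

\subsection{Proof of Theorem~\ref{theo:super}}
By~\eqref{eq:Delta}, $\Delta(a)\sim\lambda a^q$. The condition $p\leq d$ means $q\geq2d/(d-1)$, and in this case the claim follows from Lemma~\ref{lem:integral}.

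Let $p>d$, and put $N_u(v)=\sum_{|\hh|>v}w_u(\hh)$. If $X:=v/u^{2d}\to\infty$, then
\begin{equation}\label{eq:N}
N_u(v)\sim\frac{E_du^{2d+2}}{dv}\ \text{ for cubes},\qquad N_u(v)\sim\frac{u^{4d}(\log X)^{d-1}}{4^d(d-1)!\,v}\ \text{ for rectangles}.
\end{equation}
For cubes this is immediate from Lemma~\ref{lem:theta}. For rectangles, put $h_i=u^2y_i$ and use that for fixed $K$,
$$
\int_{\min y_i>K,\ |\yy|>X}\frac{d\yy}{|\yy|^2}\sim\frac{(\log X)^{d-1}}{(d-1)!\,X}.
$$
On the range $\min y_i>K$, the ratio of $w_u(\hh)$ to $4^{-d}|\yy|^{-2}$ is close to $1$ if $K$ is large. The other shapes contribute $O_K(u^{4d}v^{-1}(\log X)^{d-2})$. The same comparison gives $N_u(xu^{2p})\leq Cx^{-1}N_u(u^{2p})$ for $x\leq1$, for both families.

Write $V=xu^{2p}$. By~\eqref{eq:slow},
$$
P_V(u)/\bar\Phi(u)\to\exp\{-\lambda x^{-1/(p-1)}\},
$$
locally uniformly in $x\in(0,\infty)$. Fix a small $a_1>0$. For $a\leq a_1$, \eqref{eq:dom} bounds this ratio by $C\exp\{-cx^{-1/(p-1)}\}$. For $a>a_1$ we have $P_V(u)\leq e^{-(1/2+c)u^2}$ by~\eqref{eq:chernoff}, so these shapes are negligible. Since $N_u(xu^{2p})/N_u(u^{2p})\to1/x$, we conclude that
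$$
\frac{\Lambda(u)}{\bar\Phi(u)}\sim N_u(u^{2p})\int_0^\infty\exp\{-\lambda x^{-1/(p-1)}\}\frac{dx}{x^2}=N_u(u^{2p})\,\frac{\Gamma(p)}{\lambda^{p-1}}.
$$
It remains to insert~\eqref{eq:N}.

\subsection{Proof of Theorems~\ref{theo:lattice} and~\ref{theo:log}}
Assume (L). By~\eqref{eq:chernoff} and Lemma~\ref{lem:logL}, only volumes $k\sim u^2/a_*^2$ matter in~\eqref{eq:Lambda} and on the right-hand side of~\eqref{eq:log}. We have $I(a_*)=a_*^2/(2m)$, $I'(a_*)=t_*$ and $I''(a_*)=\sigma^{-2}$. Put
$$
x_k=\sqrt k-\frac u{a_*},\qquad\beta=\frac{a_*^2}2\Big(\frac1{\sigma^2}-\frac1m\Big).
$$
For these volumes, Lemma~\ref{lem:tilt}(c) and Taylor's formula give
\begin{equation}\label{eq:Pk}
P_k(u)\sim\frac{m\chi}{\sqrt{2\pi}\,\sigma u}\,e^{-kI(u/\sqrt k)},\qquad kI(u/\sqrt k)=\frac{u^2}{2m}+(\beta+o(1))x_k^2.
\end{equation}
The points $x_k$ have spacing asymptotic to $a_*/(2u)$, and
\begin{equation}\label{eq:D}
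\frac m{\sqrt{2\pi}\,\sigma}\cdot\frac2{a_*}\int_\R e^{-\beta x^2}dx=D.
\end{equation}

Let $d\geq2$ and let $\xi$ be non-lattice. By Lemma~\ref{lem:exceptional}, only shapes with $\max_ih_i=o(u^2)$ matter, and their weights tend to $1$. This proves~\eqref{eq:log}.

For rectangles, the number of shapes of volume $k$ is the $d$-fold divisor function $\tau_d(k)$. For each fixed $c>0$ we have
$$
\sum_{X<k\leq X+c\sqrt X}\tau_d(k)\asymp\sqrt X(\log X)^{d-1}.
$$
The upper bound is a case of Shiu's theorem~\cite{Shiu}. For the lower bound, note that the sum is at least $\sum_{j\leq c\sqrt X}\tau_{d-1}(j)\lfloor c\sqrt X/j\rfloor$. With~\eqref{eq:Pk}, this gives the order of $\Lambda(u)$ and allows us to restrict to bounded $x_k$.

For $d=2,3$ it is known that $\sum_{k\leq X}\tau_d(k)=X\,\Pi_d(\log X)+o(\sqrt X)$, where $\Pi_d$ is a polynomial with leading term $y^{d-1}/(d-1)!$. See~\cite[Ch.~XII]{Ti} and, for $d=3$, \cite{Ko}. So $\tau_d$ has asymptotic mean $(2\log u)^{d-1}/(d-1)!$ on every fixed interval of values of $x_k$. Theorem~\ref{theo:log} now follows from~\eqref{eq:Pk} and~\eqref{eq:D}.

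In the setting of Theorem~\ref{theo:lattice}, the weights tend to $H^2(t_*)$, and $\chi\sim\chi_{t_*}(y_k)$ with
$$
y_k=\frac{u\sqrt k-kb}\delta=\frac{u^2}{2a_*\delta}+k\omega-\frac{a_*x_k^2}{2\delta}.
$$
Let $\bar\chi$ be the average of the translates of $\chi_{t_*}$ over the closed subgroup of $\R/\Z$ generated by $\omega$. If $\omega$ is irrational, apply Weyl's equidistribution theorem to long blocks of consecutive $k$. If $\omega$ is rational, split the $k$ into residue classes and pass to Riemann sums. In both cases, \eqref{eq:Pk} and~\eqref{eq:D} give
$$
e^{u^2/(2m)}\Lambda(u)=DH^2(t_*)\,Q\Big(\frac{u^2}{2a_*\delta}\Big)+o(1),\qquad
Q(y)=\sqrt{\frac\beta\pi}\int_\R\bar\chi\Big(y-\frac{a_*x^2}{2\delta}\Big)e^{-\beta x^2}dx.
$$
The function $Q$ is continuous and has period $1$. The $j$-th Fourier coefficient of $\chi_{t_*}$ is $t_*\delta/(t_*\delta-2\pi ij)$. For irrational $\omega$ we thus have $\bar\chi\equiv1$ and $Q\equiv1$. If $\omega$ has denominator $j$, then the $j$-th Fourier coefficient of $Q$ is that of $\chi_{t_*}$ times a nonzero Gaussian integral, so $Q$ is not constant. For $u^2=2m(\log n+\tau)$, the arguments of $Q$ are dense modulo $1$. Theorem~\ref{theo:main} completes the proof.

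\subsection{Proof of Proposition~\ref{prop:heavy}}
Let $R(x)=-\log\P[\xi\geq x]$ and choose $b=b_n$ with $R(b)\sim d\log n$. Then $\max_z\xi_z/b\to1$ in probability. It suffices to show that, for some $\eps\in(0,\frac12)$ and with probability tending to $1$, no $A\in\F_n$ with $|A|\geq2$ has $\SSS(A)>(1-\eps)b\sqrt{|A|}$.

Fix $k\geq2$ and put $\alpha_0=\min(\alpha/2,1-\alpha/2)$. If $x_j\geq0$ and $x_1+\dots+x_k=\sqrt k$, then $\sum_jx_j^\alpha\geq k^{\alpha_0}$. Covering this simplex by a finite grid, we obtain $P_k(y)\leq\exp\{-(k^{\alpha_0}+o(1))R(y)\}$ as $y\to\infty$. There are $O(n^d)$ rectangles of volume $k$. So each fixed volume is negligible if $(1-\eps)^\alpha2^{\alpha_0}>1$.

For large volumes we may replace $\xi$ by $\bar\xi=\min(\xi,2b)$. Choose $r\in(\max(\alpha,1),2)$ and put $r'=r/(r-1)>2$. By Potter's bounds, $R(x)+1\geq cR(b)(x/b)^r$ on $[0,2b]$. With $t=10R(b)/(b\sqrt k)$, Young's inequality then gives
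$$
tx\leq\frac{R(x)+1}2+CR(b)k^{-r'/2},\qquad0\leq x\leq2b.
$$
We have $\E\bar\xi\leq0$, $\E[\xi^2e^{R(\xi^+)/2}]<\infty$ and $e^y\leq1+y+\frac12y^2e^{y^+}$. Hence $\E e^{t\bar\xi}\leq1+Ct^2\exp\{CR(b)k^{-r'/2}\}$, and
$$
k\log\E e^{t\bar\xi}\leq Ckt^2+CR(b)k^{1-r'/2}\leq R(b)
$$
for all $k\geq k_0$ and large $n$, since $kt^2=o(R(b))$. The truncated sum over a set of volume $k\geq k_0$ thus exceeds $b\sqrt k/2$ with probability at most $e^{-4R(b)}=n^{-4d+o(1)}$. As $|\F_n|\leq n^{2d}$, the proof is complete.

\end{document}
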